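\documentclass[11pt,reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\Lk}{\mathbb{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\talpha}{\tilde{\alpha}}
\newcommand{\tbeta}{\tilde{\beta}}
\newcommand{\hd}{\hat{d}}
\newcommand{\hdelta}{\hat{\delta}}
\newcommand{\bq}{\bar{q}}
\newcommand{\ls}{\lesssim}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dvol}{d\!\vol}
\newcommand{\diam}{\operatorname{diam}}
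\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\andd}{\quad\text{and}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Convergence of Cochains on Vietoris--Rips Complexes]{A Short Proof of Convergence for Cochains on Sampled Vietoris--Rips Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lee and Maggs that the Vietoris--Rips complex of a random sample recovers the homotopy type of an embedded manifold, the $L^2$ inner product of its differential forms, and their codifferential energy. The main step is to compute the discrete codifferential on each simplex before squaring it. The proof uses only graph coordinates, the inequalities of Bernstein and McDiarmid, and textbook convexity and topology. It yields the original rates and constants, and extends them to a larger range of bandwidths which does not depend on the degree of the forms.
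\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Hodge theory on a simplicial complex depends on a choice of inner products on cochains. Let $X_\epsilon$ be the Vietoris--Rips (VR) complex of $n$ i.i.d.\ points on a compact $m$-manifold $M\subset\R^N$. Lee and Maggs~\cite{LM} found inner products on $C^k(X_\epsilon)$, built from ambient distances, which reproduce the Riemannian geometry of $M$. A form $\alpha$ is turned into a cochain $q\alpha$ by integration over affine simplices, and they show that the norms of $q\alpha$ and of its discrete codifferential $\hdelta q\alpha$ have the expected limits.

The longest part of their proof concerns $\|\hdelta q\alpha\|^2$. They expand the square into a diagonal sum and a $U$-statistic of order $k+2$. The mean of the latter is computed with Karcher means, Stokes' theorem, a Jacobi field estimate, and a separate analysis of simplices of diameter close to $\epsilon$. Our goal is a proof of their whole theorem which needs none of these steps. \medskip

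\textbf{Contributions and Outline.} After setting up coordinates in Section~\ref{sec:prelim} and the discrete objects in Section~\ref{sec:discrete}, we state in Section~\ref{sec:main} the precise form of the following result, which contains~\cite[Theorem 1.1]{LM}.

\begin{theorem}[Informal]
Suppose that $\epsilon\to0$ and $n\epsilon^m/\log n\to\infty$. The following hold with high probability, the limits being uniform over $\cC^2$-bounded sets of forms.
\begin{enumerate}
\item \emph{\textbf{(Topology)}} The nearest point projection $|X_\epsilon|\to M$ is a homotopy equivalence.
\item \emph{\textbf{(Inner Products)}} The pairing $\langle q\alpha,q\beta\rangle_{n,\epsilon}$ tends to an explicitly weighted $L^2$ pairing of $\alpha$ and $\beta$ on $M$.
\item \emph{\textbf{(Codifferential)}} If the sampling is uniform and $n\epsilon^{m+2}/\log n\to\infty$, then for forms pulled back from $M$, the pairing $\langle\hdelta q\alpha,\hdelta q\beta\rangle_{n,\epsilon}$ tends to an explicit positive multiple of $\langle\delta\alpha,\delta\beta\rangle_M$.
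\end{enumerate}
\end{theorem}

The three parts are Theorems~\ref{thm:top}, \ref{thm:ip} and~\ref{thm:codiff}. Corollary~\ref{cor:rates} deduces from them the quantitative statements of~\cite{LM}. Four changes shorten the proof.

\begin{itemize}
\item We use orthogonal projection to the tangent plane at a vertex as our only chart. It does not increase distances, so a simplex never crosses the VR cutoff when it is flattened.
\item We estimate $\hdelta q\alpha$ one simplex at a time (Section~\ref{sec:codiff}). On a fixed simplex it is an average of independent variables, and up to a negligible error it sees $\alpha$ only through a quadratic polynomial. Bernstein's inequality for finitely many monomials therefore handles all forms at once.
\item Both pairings then become sums of bounded functions over simplices. One bounded-differences argument treats both (Section~\ref{sec:ip}), with no theory of $U$-statistics and no auxiliary kernels.
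\item We write down a homotopy inverse of the projection (Section~\ref{ssec:top}), so that no reconstruction theorem is quoted.
\end{itemize}
\medskip

\textbf{Related Work.} The constructions and the theorem are due to Lee and Maggs. We keep several of their ideas, and prove what we use: the reflection argument of Lemma~\ref{lem:iso}, the thin-shell comparison of Lemma~\ref{lem:flat}, the cancellation of odd terms in the bias, and the symmetry transverse to a simplex which produces $\delta$; compare~\cite[Lemmas 6.2, 6.3, 7.6 and Proposition 6.1]{LM}. For fixed $1$-forms, Grande and Meil\u{a}~\cite{GM} obtain a rate like that of Theorem~\ref{thm:ip}, using geodesic edge integrals and density-corrected weights. Other empirical Hodge Laplacians are studied in~\cite{LWZ,Le}.

Our estimate on a single simplex is modelled on the pointwise consistency of graph Laplacians~\cite{Singer,HAL,CGT}, where tangent-plane coordinates are also standard~\cite{CL}. Applying McDiarmid's inequality to a Lipschitz extension from a likely event is a known device~\cite{Combes}. Extensions of subgraph counts from graphs of bounded degree appear in~\cite{KNRS}, and maximizing over subfamilies to get bounded differences goes back at least to Bollob\'as~\cite{Bollobas}. Lemma~\ref{lem:net} is a crude form of the Kolmogorov--Tikhomirov bound~\cite{KT}.

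Recovery of homotopy type from VR complexes originates with Hausmann~\cite{Hausmann} and Latschev~\cite{Latschev}, and the proof in~\cite{LM} relies on~\cite{Hausmann} and on Majhi's quantitative theorem~\cite{Majhi}. We take the use of Jung's theorem from~\cite{ALS,Majhi}. The projection map appears for metric thickenings in~\cite{AM}; see~\cite{Virk,OW} for further approaches. \medskip

\textbf{Notations and Conventions.} We write $A\ls B$ or $A=O(B)$ if $|A|\leq CB$ with $C$ depending only on $M\subset\R^N$, the degree, the density, the weight and the kernel. We write $A\asymp B$ if $A\ls B\ls A$. The letters $c,C$ denote positive constants of this kind. Distances, diameters and open balls $B(z,r)$ are always Euclidean, and $[n]=\{1,\ldots,n\}$.

\section{Geometric Preliminaries}\label{sec:prelim}

Let $M\subset\R^N$ be a compact smooth submanifold of dimension $m\geq1$ without boundary. It need not be connected or orientable. Let $U_r$ be the set of points at distance less than $r$ from $M$, and let $\Pi_z$ be the orthogonal projection onto $T_zM$. We fix $\epsilon_1=\epsilon_1(M)\in(0,1/2)$, small enough for the statements of this section to hold, and assume $0<\epsilon<\epsilon_1$. In particular, we require the nearest point projection $\pi:U_{2\epsilon_1}\to M$ to be well defined and smooth.

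\subsection{Ambient and Pullback Forms}
Let $\cB^k_\R\subset\Omega^k_c(\R^N)$ and $\cB^k_M\subset\Omega^k(M)$ be the sets of smooth forms of $\cC^2$-norm at most one. The first norm is the supremum of the coefficients and their partial derivatives of order at most two; the second is defined with the Levi-Civita connection $\nabla$. We put
\[
\langle\alpha,\beta\rangle_M^f=\int_M\langle\alpha_z,\beta_z\rangle f(z)\,\dvol(z),
\]
where ambient forms are first restricted to $T_zM$, and we omit $f$ when $f=1$.

Fix a smooth cutoff $\chi$, compactly supported in $U_{2\epsilon_1}$ and equal to one on $U_{\epsilon_1}$. The \emph{pullback form} of $\talpha\in\Omega^k(M)$ is $\alpha=\chi\,\pi^*\talpha$. It satisfies $\|\alpha\|_{\cC^2}\ls\|\talpha\|_{\cC^2}$, and it equals $\pi^*\talpha$ on every simplex we consider. For $z\in M$ we have $d\pi_z=\Pi_z$, so
\begin{equation}\label{eq:pullback}
\alpha_z(\xi_1,\ldots,\xi_k)=\talpha_z(\Pi_z\xi_1,\ldots,\Pi_z\xi_k).
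\end{equation}
On tangent vector fields, $\nabla$ is the tangential part of the flat connection $\bar\nabla$. Hence~\eqref{eq:pullback} shows that $\bar\nabla\alpha$ and $\nabla\talpha$ agree on tangent vectors. The usual trace formula for the $L^2$-adjoint $\delta$ of $d$ (see~\cite[Section 3.3]{Jost}) thus reads
\begin{equation}\label{eq:trace}
(\delta\talpha)_z(\bu)=-\sum_{j=1}^m(\bar\nabla_{e_j}\alpha)_z(e_j,\bu),\qquad\bu\in(T_zM)^{k-1},
\end{equation}
for any orthonormal basis $e_1,\ldots,e_m$ of $T_zM$.

\subsection{Graph Coordinates}
By the inverse function theorem and compactness, for each $z\in M$ there is a smooth map $f_z$ from the $\epsilon_1$-ball of $T_zM$ to $(T_zM)^\perp$ whose graph $\{z+v+f_z(v)\}$ lies in $M$ and contains $M\cap B(z,\epsilon_1)$. It satisfies $f_z(0)=0$ and $Df_z(0)=0$, and its derivatives of order at most three are bounded uniformly in $z$. For $u\in T_zM$ with $|u|<1$, put
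\begin{equation}\label{eq:chart}
y=z+\epsilon\xi\in M,\qquad\xi=u+\epsilon^{-1}f_z(\epsilon u)=u+\int_0^1Df_z(t\epsilon u)u\,dt.
\end{equation}
We call $u=\Pi_z(y-z)/\epsilon$ the \emph{coordinate of $y$ at $z$}. Every point of $M\cap B(z,\epsilon)$ has one. The vector $\xi-u$ is normal and of size $O(\epsilon)$, and $Df_z(\epsilon u)=O(\epsilon)$. Pythagoras' theorem and the area element $\det(I+Df_z^\top Df_z)^{1/2}$ of a graph give
\begin{equation}\label{eq:distortion}
|u-u'|^2\leq\frac{|y-y'|^2}{\epsilon^2}\leq|u-u'|^2+C\epsilon^2\andd\dvol(y)=\epsilon^m\big(1+O(\epsilon^2)\big)\,du.
\end{equation}

It follows that $\vol(M\cap B(z,\epsilon))\asymp\epsilon^m$. A maximal $\epsilon$-separated subset of $M$, which we call an \emph{$\epsilon$-net}, therefore has $O(\epsilon^{-m})$ points. Moreover, a convex combination $\sum t_iy_i$ of points of $M\cap B(z,\epsilon)$ is within $O(\epsilon^2)$ of the point of $M$ with coordinate $\sum t_iu_i$. For small $\epsilon_1$ this gives
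\begin{equation}\label{eq:hull}
\conv(\tau)\subset U_{\epsilon/20}\quad\text{whenever }\tau\subset M\text{ and }\diam\tau<\epsilon.
\end{equation}

\subsection{Orthogonal Invariance}
All limiting constants come from the following identity.

\begin{lemma}\label{lem:iso}
Let $0\leq r\leq m$, and let $K:(\R^m)^r\to\R$ be bounded, measurable, of bounded support and invariant under the diagonal action of $O(m)$. For alternating $r$-linear forms $a,b$ on $\R^m$,
\[
\int a(\bu)b(\bu)K(\bu)\,d\bu=\sigma[K]\langle a,b\rangle,\quad\text{where}\quad\sigma[K]=\binom mr^{-1}\int|u_1\wedge\cdots\wedge u_r|^2K(\bu)\,d\bu.
\]
For $r=0$, the function $K$ is a number and $\sigma[K]=K$.
\end{lemma}
\begin{proof}
It suffices to treat coordinate forms $a=e^I$ and $b=e^J$. If $I\neq J$, reflecting a coordinate in $I\setminus J$ changes the sign of the integral, so it vanishes. If $I=J$, permuting coordinates shows that the integral does not depend on $I$. Its value follows from $\sum_Ie^I(\bu)^2=|u_1\wedge\cdots\wedge u_r|^2$.
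\end{proof}

\section{Cochains and Inner Products on the VR Complex}\label{sec:discrete}

We use the definitions of~\cite{LM}. For distinct points $X=(x_1,\ldots,x_n)$ of $M$, the simplices of $X_\epsilon$ are the subsets of diameter less than $\epsilon$. Let $S^k_\epsilon(X)$ be the set of $k$-simplices, each listed in order of increasing index. It is a subset of
\[
D^k_\epsilon=\{\by=(y_0,\ldots,y_k)\in M^{k+1}:\diam\by<\epsilon\}.
\]
Real cochains are extended to other orderings by alternation, and $\hd$ is the simplicial coboundary.

\subsection{The de Rham Map}
Let $\Delta^k=\{t\in[0,1]^k:\sum t_i\leq1\}$ and $\sigma_\by(t)=y_0+\sum t_i(y_i-y_0)$. For $\alpha\in\Omega^k_c(\R^N)$, the integral $q\alpha(\by)=\int_{\Delta^k}\sigma_\by^*\alpha$ is alternating in $\by$ and so defines a cochain. With $\xi_i=(y_i-y_0)/\epsilon$, its rescaling is
\begin{equation}\label{eq:qbar}
\bq\alpha(\by)\coloneqq\frac{k!}{\epsilon^k}\,q\alpha(\by)=k!\int_{\Delta^k}\alpha_{y_0+\epsilon\sum t_i\xi_i}(\xi_1,\ldots,\xi_k)\,dt.
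\end{equation}
Here $k!\,dt$ is a probability measure under which each $t_i$ has mean $1/(k+1)$. In particular, $|\bq\alpha|\ls\sup_{U_\epsilon}|\alpha|$ on $D^k_\epsilon$.

\subsection{Kernels and Inner Products}

\begin{definition}
An \emph{admissible kernel} of degree $k\geq1$ is a symmetric function of $k+1$ points in a Euclidean space of the form
\[
\kappa_\epsilon(\by)=\Theta\big((|y_i-y_j|^2/\epsilon^2)_{i<j}\big),
\]
where $\Theta\geq0$ is Lipschitz on the cube $[0,1)^{\binom{k+1}2}$ and zero outside it. In degree zero, $\kappa_\epsilon=1$. Given also a smooth symmetric weight $w:M^{k+1}\to(0,\infty)$, the pairing of $a,b\in C^k(X_\epsilon)$ is
\begin{equation}\label{eq:ip}
\langle a,b\rangle_{n,\epsilon}=\frac{(k!)^2}{\epsilon^{2k}}\,\Av_k[ab\,\kappa_\epsilon w],\quad\text{where}\quad\Av_k[h]=\frac1{\epsilon^{km}}\binom n{k+1}^{-1}\sum_{\by\in S^k_\epsilon(X)}h(\by).
\end{equation}
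\end{definition}

The next lemma transfers integrals from $M$ to a tangent plane. It is the only place where the jump of $\Theta$ needs attention.

\begin{lemma}\label{lem:flat}
Let $\kappa_\epsilon$ be admissible of degree $k$, let $0\leq j<k$, and fix $(y_0,\ldots,y_j)\in D^j_\epsilon$. Write $u_i$ for the coordinate of $y_i$ at $y_0$, so that $u_0=0$. If $g=g(u_{j+1},\ldots,u_k)$ is measurable, and $g=O(1)$ when all $|u_i|<1$, then
\[
\frac1{\epsilon^{(k-j)m}}\int g\,\kappa_\epsilon(y_0,\ldots,y_k)\prod_{i>j}\dvol(y_i)=\int g\,\kappa_1(u_0,\ldots,u_k)\prod_{i>j}du_i+O(\epsilon^2).
\]
\end{lemma}
\begin{proof}
Both integrals are over the region where all $|u_i|<1$, and by~\eqref{eq:distortion} the change of measure costs $O(\epsilon^2)$. Discard the set where $1-C\epsilon^2\leq|u_a-u_b|^2<1$ for some $a<b$ with $b>j$. Integrating first in $u_b$ shows that this set has measure $O(\epsilon^2)$. Off this set, \eqref{eq:distortion} shows that $|u_a-u_b|<1$ if and only if $|y_a-y_b|<\epsilon$, for every pair $a<b$; when $b\leq j$ both inequalities hold. So either both kernels vanish, or both arguments of $\Theta$ lie in the cube and the kernels differ by $O(\epsilon^2)$.
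\end{proof}

\subsection{Random Samples}
From now on $x_1,\ldots,x_n$ are i.i.d.\ with law $\mu=\rho\vol$, where $\rho$ is positive and $\cC^2$. They are almost surely distinct. Our standing assumption on the failure probability $p\in(0,1)$ and the other parameters is
\begin{equation}\label{eq:regime}
n\geq2,\qquad0<\epsilon<\epsilon_1,\qquad n\epsilon^m\geq C_0\log(n/p),
\end{equation}
where $C_0$ is a sufficiently large constant. It implies $n\geq2m+2$ and $\epsilon^{-m}\leq n$.

We use two classical inequalities~\cite[Section 2.8 and Theorem 6.2]{BLM}. \emph{McDiarmid's inequality} states that if a measurable function $Z(x_1,\ldots,x_n)$ changes by at most $L/n$ when one argument is changed, then
\[
\PP\big[|Z-\E Z|>Lt\big]\leq2e^{-2nt^2}.
\]
\emph{Bernstein's inequality} states that the average of $l$ i.i.d.\ variables in $[-1,1]$ with variance at most $V$ differs from its mean by more than $t$ with probability at most $2\exp(-lt^2/(2V+2t))$. Suppose that $g:M\to[-1,1]$ vanishes outside a ball $B(z,\epsilon)$ with $z\in M$. Then we may take $V\ls\epsilon^m$, so for a fixed $J\subset[n]$ with $|J|\geq n/2$ and $0<t\leq1$,
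\begin{equation}\label{eq:bernstein}
\PP\bigg[\Big|\frac1{|J|}\sum_{i\in J}g(x_i)-\int g\,d\mu\Big|>t\epsilon^m\bigg]\leq2e^{-cn\epsilon^mt^2}.
\end{equation}

\section{Convergence of Inner Products, Codifferential and Topology}\label{sec:main}

This section states the three theorems and compares them with~\cite{LM}. The topological one is proved here, and the other two in Sections~\ref{sec:ip} and~\ref{sec:codiff}.

\subsection{Inner Products}
Put $P_\Delta(z)=w(z,\ldots,z)\rho(z)^{k+1}$ and
\[
\sigma^\Theta_k=\sigma[\kappa_1(0,\cdot)]=\int_{(\R^m)^k}(e^1\wedge\cdots\wedge e^k)(\bu)^2\,\kappa_1(0,\bu)\,d\bu.
\]
This constant is positive if, for example, $\Theta$ is positive on its cube.

\begin{theorem}\label{thm:ip}
Let $0\leq k\leq m$, let $\kappa_\epsilon$ be admissible, and assume~\eqref{eq:regime}. With probability at least $1-p$,
\begin{equation}\label{eq:thm_ip}
\sup_{\alpha,\beta\in\cB^k_\R}\Big|\langle q\alpha,q\beta\rangle_{n,\epsilon}-\sigma^\Theta_k\langle\alpha,\beta\rangle^{P_\Delta}_M\Big|\ls\epsilon^2+\sqrt{\frac{\log(1/\epsilon)}{n\epsilon^m}}+\sqrt{\frac{\log(1/p)}n}.
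\end{equation}
\end{theorem}

\subsection{The Codifferential}\label{ssec:codiff}
Here $1\leq k\leq m$, $w\equiv1$ and $\rho\equiv\rho_0=\vol(M)^{-1}$. Let $\theta:[0,\infty)\to[0,1]$ be non-increasing with $\theta(0)=1$. Assume that it is Lipschitz and bounded below by $c_\theta>0$ on $[0,1)$, and zero on $[1,\infty)$. Writing $s(\by)=(\diam\by)^2$, we use the admissible kernel $\kappa_\epsilon(\by)=\theta(s(\by)/\epsilon^2)$ in every degree. The pairings~\eqref{eq:ip} are then inner products, and $\hdelta:C^k(X_\epsilon)\to C^{k-1}(X_\epsilon)$ denotes the adjoint of $\hd$.

For $\bu\in(\R^m)^{k-1}$ with $s(0,\bu)<1$, choose a unit vector $e\perp\spann(\bu)$ and set
\begin{equation}\label{eq:lambda}
\Lambda(\bu)=\int_{\R^m}\langle v,e\rangle^2\,\theta\big(s(0,\bu,v)\big)\,dv\andd\lambda(\bu)=\frac{\Lambda(\bu)}{\sqrt{\theta(s(0,\bu))}}.
\end{equation}
Orthogonal maps fixing $\spann(\bu)$ pointwise show that the choice of $e$ is immaterial. Set $\lambda(\bu)=0$ if $s(0,\bu)\geq1$. Then $\lambda$ is bounded, $O(m)$-invariant, and positive where $s(0,\bu)<1$. We define
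\[
\sigma^\theta_{\delta,k}=k^2\sigma[\lambda^2]>0\andd\eta=\sqrt{\frac{\log(n/p)}{n\epsilon^{m+2}}}.
\]

\begin{theorem}\label{thm:codiff}
In this setting, assume~\eqref{eq:regime}, and let $\alpha,\beta$ denote the pullback forms of $\talpha,\tbeta$. With probability at least $1-p$,
\begin{equation}\label{eq:thm_codiff}
\sup_{\talpha,\tbeta\in\cB^k_M}\Big|\langle\hdelta q\alpha,\hdelta q\beta\rangle_{n,\epsilon}-\rho_0^{k+2}\sigma^\theta_{\delta,k}\langle\delta\talpha,\delta\tbeta\rangle_M\Big|\ls\epsilon+\eta+\eta^2.
\end{equation}
\end{theorem}

\begin{remark}
Our $\sigma^\theta_{\delta,k}$ equals the constant of~\cite{LM}. For $k=1$ both are $\Lambda^2$. For $k\geq2$, theirs is
\[
k^{(m+4)/2}\binom m{k-1}^{-1}\int_{\{\ba\in H:\,s(\ba)<1\}}|(a_2-a_1)\wedge\cdots\wedge(a_k-a_1)|^2\lambda_\theta(\ba)^2\,d\ba,
\]
where $H=\{\ba\in(\R^m)^k:\sum a_i=0\}$, and $\lambda_\theta(\ba)$ is given by~\eqref{eq:lambda} with $\ba$ in place of $(0,\bu)$ and $e\perp\spann(\ba)$. Put $\bu=(a_2-a_1,\ldots,a_k-a_1)$. Translating $v$ by $a_1$ gives $\lambda_\theta(\ba)=\lambda(\bu)$. In each of the $m$ coordinates, $\ba\mapsto\bu$ is a map $T:\R^k\to\R^{k-1}$ restricted to $(\ker T)^\perp$, with $\det TT^\top=\det(I+\mathbf1\mathbf1^\top)=k$. Hence $d\bu=k^{m/2}d\ba$, and the display equals $k^2\sigma[\lambda^2]$.
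\end{remark}

\subsection{Topology}\label{ssec:top}
Let $A:|X_\epsilon|\to\R^N$ be the map which is affine on simplices and sends each vertex to its sample point, and let $F=\pi\circ A$.

\begin{theorem}\label{thm:top}
Assume~\eqref{eq:regime}. With probability at least $1-p$, the map $F:|X_\epsilon|\to M$ is a homotopy equivalence and $q\pi^*:\Omega^\bullet(M)\to C^\bullet(X_\epsilon)$ is a quasi-isomorphism.
\end{theorem}

We need two textbook facts. By \emph{Jung's theorem}~\cite[Theorem 2.6]{DGK}, a finite set $\tau\subset\R^N$ lies in a closed ball of radius $\diam(\tau)/\sqrt2$. Replacing the center by its nearest point in $\conv(\tau)$, we may take it to lie in $\conv(\tau)$. The \emph{carrier lemma}~\cite[Lemma 10.1]{Bjorner} concerns an inclusion-preserving assignment of a contractible subcomplex $\Gamma(\tau)$ to each simplex $\tau$ of a complex. It states that any two continuous self-maps which send every $|\tau|$ into $|\Gamma(\tau)|$ are homotopic.

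\begin{proof}
Take an $(\epsilon/40)$-net of $M$. The probability that some ball of radius $\epsilon/40$ about a net point misses $X$ is at most $C\epsilon^{-m}e^{-cn\epsilon^m}\leq p$. We may thus assume that every point of $M$ is at distance less than $\epsilon/20$ from $X$.

Normalize the functions $(\epsilon/20-|y-x_i|)_+$ to a partition of unity $\psi_i$ on $M$. For each $y$, the points $x_i$ with $\psi_i(y)>0$ span a simplex. So the $\psi_i$ are the barycentric coordinates of a continuous map $G:M\to|X_\epsilon|$. Since $|AG(y)-y|<\epsilon/20$, the formula $\pi\big((1-t)y+tAG(y)\big)$ is a homotopy from the identity to $FG$.

For a simplex $\tau$, let $\Gamma(\tau)$ be the full subcomplex on the sample points at distance less than $\epsilon/10$ from $\conv(\tau)$. It contains $\tau$ and increases with $\tau$. By~\eqref{eq:hull}, $\pi$ moves points of $\conv(\tau)$ by less than $\epsilon/20$, so $GF$ maps $|\tau|$ into $|\Gamma(\tau)|$. Let $o\in\conv(\tau)$ be the center given by Jung's theorem. Again by~\eqref{eq:hull}, some sample point $x$ has $|x-o|<\epsilon/10$. This point is a vertex of $\Gamma(\tau)$, and every vertex $x'$ of $\Gamma(\tau)$ satisfies
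\[
|x-x'|<\frac\epsilon{10}+\frac\epsilon{\sqrt2}+\frac\epsilon{10}<\epsilon.
\]
Hence $\Gamma(\tau)$ is a cone with apex $x$. By the carrier lemma, $GF$ is homotopic to the identity.

Finally, $\by\mapsto\pi\circ\sigma_\by$ is a chain map from simplicial chains to smooth singular chains of $M$, and it induces the isomorphism $F_*$. The map $q\pi^*$ is integration of forms over smooth singular simplices followed by the dual of this chain map. The first is a quasi-isomorphism by de Rham's theorem~\cite[Theorems 18.7 and 18.14]{JLee}, and so $q\pi^*$ is one too.
\end{proof}

\subsection{The Rates of Lee and Maggs}
The three parts of the next corollary contain Theorem 4.1, Theorem 4.5 and Proposition 4.10 of~\cite{LM}, respectively. The bounds stated there each have one further nonnegative term, and the third statement is made there for connected $M$. Their separate degree-zero estimate is recovered in Appendix~\ref{app:zero}.

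\begin{corollary}\label{cor:rates}
Let $1\leq k\leq m$, $a=km+2m+2$ and $b=2mk+5m+6$. The following hold, with constants that may also depend on the constants in $\asymp$.
\begin{enumerate}
\item Let $\epsilon_n\asymp n^{-1/a}$. If $\epsilon_n<1$ and $\log(8/p)\leq cn\epsilon_n^{km}$, then with probability at least $1-p$ the left side of~\eqref{eq:thm_ip} is at most
\[
C\Big(n^{-\min\{1/(m+2),\,2/a\}}+\sqrt{\log(1/p)/n}\Big).
\]
\item In the setting of Section~\ref{ssec:codiff}, let $\epsilon_n\asymp n^{-2/b}$. If $\epsilon_n<1$ and $\log(12/p)\leq cn\epsilon_n^{(k+1)m}$, then with probability at least $1-p$ the left side of~\eqref{eq:thm_codiff} is at most
\[
C\Big(n^{-2/b}+n^{-(3m+2)/b}\log(1/p)\Big).
\]
\item If $\epsilon_n\to0$ and $n\epsilon_n^m/\log(1/\epsilon_n)\to\infty$, the conclusions of Theorem~\ref{thm:top} hold with probability tending to one.
\end{enumerate}
\end{corollary}
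\begin{proof}
Write $\epsilon=\epsilon_n$. In (1) and (2), the hypothesis gives $\log(8/p)\leq cn\epsilon^m$, and in particular $n\geq1/c$. Since $\epsilon\to0$ and $n\epsilon^m$ grows like a positive power of $n$, condition~\eqref{eq:regime} holds once $c$ is small.

For (1), the middle term of~\eqref{eq:thm_ip} is $O(n^{-(a-m)/(2a)}\sqrt{\log n})$. This is $O(n^{-1/(m+2)})$ because
\begin{equation}\label{eq:exponent}
(m+2)(a-m)-2a=(k+1)m^2>0.
\end{equation}
For (2), the inequalities $2\eta\leq\epsilon+\eta^2/\epsilon$ and $m+3\leq m(k+1)+2$ give
\[
\epsilon+\eta+\eta^2\ls\epsilon+\frac{\log(n/p)}{n\epsilon^{m(k+1)+2}}\asymp n^{-2/b}+\frac{\log n+\log(1/p)}{n^{(3m+2)/b}},
\]
and the term with $\log n$ is $O(n^{-2/b})$. For (3), we have $\log n=\log(n\epsilon^m)+m\log(1/\epsilon)=o(n\epsilon^m)$, so~\eqref{eq:regime} eventually holds with $p=1/n$.
\end{proof}

\section{Proof of Inner Product Convergence}\label{sec:ip}

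By~\eqref{eq:qbar} and~\eqref{eq:ip}, we have $\langle q\alpha,q\beta\rangle_{n,\epsilon}=\Av_k[\bq\alpha\,\bq\beta\,\kappa_\epsilon w]$. We first compute the mean of this sum, and then bound its fluctuations.

\subsection{Bias Estimate}

\begin{lemma}\label{lem:bias}
For $\alpha,\beta\in\cB^k_\R$, we have $\E\langle q\alpha,q\beta\rangle_{n,\epsilon}=\sigma^\Theta_k\langle\alpha,\beta\rangle^{P_\Delta}_M+O(\epsilon^2)$.
\end{lemma}
\begin{proof}
For $k=0$ there is no error, so let $k\geq1$. Fix $y_0=z$, let $y_1,\ldots,y_k$ have coordinates $\bu=(u_1,\ldots,u_k)$ at $z$, and put
\[
g_\epsilon(\bu)=\bq\alpha(\by)\,\bq\beta(\by)\,w(\by)\prod_{i=0}^k\rho(y_i)\andd I_z(\epsilon)=\int g_\epsilon(\bu)\,\kappa_1(0,\bu)\,d\bu.
\]
By Lemma~\ref{lem:flat} with $j=0$, the expectation equals $\int_MI_z(\epsilon)\,\dvol(z)+O(\epsilon^2)$.

The integral formulas in~\eqref{eq:chart} and~\eqref{eq:qbar} define $g_\epsilon(\bu)$ for all $\epsilon\in(-\epsilon_1,\epsilon_1)$, and show that it is $\cC^2$ in $\epsilon$ with uniformly bounded derivatives. Replacing $(\epsilon,\bu)$ by $(-\epsilon,-\bu)$ fixes each $y_i$ and negates each $\xi_i$. It multiplies both $\bq\alpha$ and $\bq\beta$ by $(-1)^k$, and so preserves $g$. Since $\kappa_1(0,-\bu)=\kappa_1(0,\bu)$, the function $I_z$ is even, and therefore $I_z(\epsilon)=I_z(0)+O(\epsilon^2)$. Finally, $g_0(\bu)=\alpha_z(\bu)\beta_z(\bu)P_\Delta(z)$, so Lemma~\ref{lem:iso} gives $I_z(0)=\sigma^\Theta_k\langle\alpha_z,\beta_z\rangle P_\Delta(z)$.
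\end{proof}

\subsection{Uniform Fluctuation Estimate}
When no vertex has unusually many neighbours, each sample point contributes only $O(1/n)$ to $\Av_k[h]$. This gives the following estimate, which we use again in Section~\ref{sec:codiff}.

\begin{lemma}\label{lem:lln}
Let $0\leq k\leq m$ and assume~\eqref{eq:regime}. Let $\cH$ be a family of measurable functions $D^k_\epsilon\to[-1,1]$, each within $\gamma$ in supremum norm of one of $h_1,\ldots,h_\cN\in\cH$. With probability at least $1-p/2$,
\[
\Av_k[1]\ls1\andd\sup_{h\in\cH}\big|\Av_k[h]-\E\Av_k[h]\big|\ls\gamma+\sqrt{\frac{\log(2\cN/p)}n}.
\]
\end{lemma}
\begin{proof}
Choose a constant $D$ with $\mu(B(z,\epsilon))\leq(D-1)\epsilon^m$ for all $z\in M$. Call $J\subset[n]$ \emph{sparse} if each $i\in J$ has at most $Dn\epsilon^m$ other indices $j\in J$ with $|x_i-x_j|<\epsilon$. Let $\cE$ be the event that $[n]$ is sparse. Conditioning on each $x_i$ in turn and applying~\eqref{eq:bernstein} with $t=1$, we get
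\[
\PP[\cE^c]\leq2ne^{-cn\epsilon^m}\leq\tfrac14pn^{-k-1}.
\]
Let $\Av_k^J[h]$ consist of those terms of $\Av_k[h]$ whose indices all lie in $J$. If $J$ is sparse and $0\leq h\leq1$, then the terms of $\Av^J_k[h]$ involving a given index add up to at most
\[
\epsilon^{-km}\binom n{k+1}^{-1}(Dn\epsilon^m)^k\leq\frac Ln,\qquad L=(k+1)^{k+1}D^k.
\]
In particular, $\Av_k[1]\leq L$ on $\cE$. Since always $\Av_k[1]\leq\epsilon^{-km}\leq n^k$, we also have $\E\Av_k[1]\leq L+1$.

For $0\leq h\leq1$, define
\[
Z=\max\{\Av_k^J[h]:J\text{ is sparse}\}.
\]
If $J$ attains the maximum and $x_i$ is moved, then $J\setminus\{i\}$ is still sparse, so $Z$ decreases by at most $L/n$. By symmetry it changes by at most $L/n$, and McDiarmid's inequality applies. Moreover, $0\leq Z\leq\Av_k[h]\leq n^k$, and $Z=\Av_k[h]$ on $\cE$. The two means therefore differ by at most $n^k\PP[\cE^c]\leq1/n$, and
\[
\PP\Big[\cE\cap\big\{|\Av_k[h]-\E\Av_k[h]|>Lt+1/n\big\}\Big]\leq2e^{-2nt^2}.
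\]
Apply this to the positive and negative parts of $h_1,\ldots,h_\cN$, with $2nt^2=\log(16\cN/p)$. The total failure probability, including $\cE^c$, is at most $p/2$. On $\cE$, passing from the $h_i$ to all of $\cH$ costs at most $\gamma(\Av_k[1]+\E\Av_k[1])\ls\gamma$.
\end{proof}

\begin{lemma}\label{lem:net}
Let $\cB\subset\Omega^k_c(\R^N)$ be a nonempty set of forms with $\cC^2$-norm $O(1)$. There is a finite set $\cB'\subset\cB$ with $\log|\cB'|\ls\epsilon^{-m}\log(1/\epsilon)$ such that every $\alpha\in\cB$ has an $\alpha'\in\cB'$ with
\[
|\alpha-\alpha'|\ls\epsilon^2\andd|\bar\nabla(\alpha-\alpha')|\ls\epsilon\qquad\text{on }U_\epsilon.
\]
\end{lemma}
\begin{proof}
Record the coefficients of $\alpha$ and their first derivatives at the points of an $\epsilon$-net of $M$, rounded down to multiples of $\epsilon^2$. A record has $O(\epsilon^{-m})$ entries, each with $O(\epsilon^{-2})$ possible values. Let $\cB'$ contain one form for each record that occurs. Every point of $U_\epsilon$ is within $2\epsilon$ of the net, so Taylor's theorem gives both bounds for forms with the same record.
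\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ip}]
The functions $\bq\alpha\,\bq\beta\,\kappa_\epsilon w$, for $\alpha,\beta\in\cB^k_\R$, are $O(1)$ on $D^k_\epsilon$. By~\eqref{eq:qbar}, they change by $O(\epsilon^2)$ when $\alpha,\beta$ are replaced by the forms $\alpha',\beta'$ of Lemma~\ref{lem:net}. After dividing by a constant, apply Lemma~\ref{lem:lln} with $\gamma\ls\epsilon^2$ and $\cN\leq|\cB'|^2$, and add the bias from Lemma~\ref{lem:bias}.
\end{proof}

\section{Proof of Codifferential Convergence}\label{sec:codiff}

We work in the setting of Section~\ref{ssec:codiff}. For a $k$-simplex $(x,\by)$, the value $b(\by)$ occurs in $\hd b(x,\by)$ with coefficient one. Comparing the coefficients of $b(\by)$ in $\langle\hd b,a\rangle_{n,\epsilon}=\langle b,\hdelta a\rangle_{n,\epsilon}$ gives
\begin{equation}\label{eq:adjoint}
\kappa_\epsilon(\by)\,\hdelta a(\by)=\frac{k^2(k+1)}{(n-k)\epsilon^{m+2}}\sum_{x\in X\setminus\by}a(x,\by)\,\kappa_\epsilon(x,\by),\qquad\by\in S^{k-1}_\epsilon(X),
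\end{equation}
where only those $x$ which form a simplex with $\by$ contribute. Throughout this section, for $\by=(y_0,\ldots,y_{k-1})\in D^{k-1}_\epsilon$, we put $z=y_0$ and let $\bu=(u_1,\ldots,u_{k-1})$ be the coordinates at $z$ of the other vertices. By~\eqref{eq:distortion}, we always have $s(0,\bu)<1$.

\subsection{Pointwise Estimate}

\begin{proposition}\label{prop:pointwise}
Assume~\eqref{eq:regime}. With probability at least $1-p/2$, for all $\by\in S^{k-1}_\epsilon(X)$ and all $\talpha\in\cB^k_M$ with pullback form $\alpha$,
\[
\frac{(k-1)!}{\epsilon^{k-1}}\sqrt{\kappa_\epsilon(\by)}\;\hdelta q\alpha(\by)=k\rho_0\,\lambda(\bu)\,(\delta\talpha)_z(\bu)+O(\epsilon+\eta).
\]
\end{proposition}
\begin{proof}
Let $v=v(x)$ be the coordinate of $x$ at $z$. For a function $g$ on $T_zM$, set
\[
\Lk_\by[g]=\frac1{(n-k)\epsilon^m}\sum_{x\in X\setminus\by}g(v(x))\,\kappa_\epsilon(x,\by),\qquad\text{and let}\quad K(v)=\theta\big(s(0,\bu,v)\big).
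\]

\emph{Step 1: empirical moments.} We claim that with probability at least $1-p/2$, for all $\by\in S^{k-1}_\epsilon(X)$ and all polynomials $g$ of degree at most two with coefficients $O(1)$,
\begin{equation}\label{eq:moments}
\Lk_\by[g]=\rho_0\int_{T_zM}g(v)K(v)\,dv+O(\epsilon^2+\epsilon\eta).
\end{equation}
By linearity it suffices to treat the monomials of degree at most two in the $N$ ambient coordinates of $v$. Fix a monomial and $k$ indices, and condition on the corresponding points $\by$. If they form a simplex, Lemma~\ref{lem:flat} with $j=k-1$ shows that the conditional mean of $\Lk_\by[g]$ is $\rho_0\int gK+O(\epsilon^2)$. Apply~\eqref{eq:bernstein} to the other $n-k$ points with $t=C_1\epsilon\eta$, which is at most one when $C_0\geq C_1^2$. The deviation of $\Lk_\by[g]$ from its mean exceeds $t$ with probability at most $2(p/n)^{cC_1^2}$. There are at most $(N+1)^2n^k$ choices of monomial and indices, so the claim holds for a large constant $C_1$.

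The rest of the proof is deterministic on this event. Note that $\Lk_\by[1]\ls1$ by~\eqref{eq:moments}.

\emph{Step 2: Taylor expansion.} Let $(x,\by)\in D^k_\epsilon$. In~\eqref{eq:qbar} for the tuple $(y_0,x,y_1,\ldots,y_{k-1})$, expand the coefficients of $\alpha$ to first order at $z$. The rescaled edge vectors differ from $(v,\bu)$ by normal vectors of size $O(\epsilon)$. These do not affect the constant term, by~\eqref{eq:pullback}, and they change the first-order term by $O(\epsilon^2)$. Hence
\begin{equation}\label{eq:taylor}
-\bq\alpha(x,\by)=\ell(v)+\frac\epsilon{k+1}Q(v,v)+O(\epsilon^2),
\end{equation}
where
\[
Q(v,v')=(\bar\nabla_v\alpha)_z(v',\bu)\andd\ell(v)=\alpha_z(v,\bu)+\frac\epsilon{k+1}Q(u_1+\cdots+u_{k-1},v).
\]
The linear form $\ell$ and the bilinear form $Q$ have coefficients $O(1)$.

\emph{Step 3: reflection.} Choose an orthonormal basis $e_1,\ldots,e_m$ of $T_zM$ whose first $r$ vectors span $\spann(\bu)$, and write $v_j=\langle v,e_j\rangle$. If $j\leq r$, the vectors $(e_j,\bu)$ are dependent, so $\ell(e_j)=0$ and $Q(\cdot,e_j)=0$. If $j>r$, then $K$ is even in $v_j$. Thus $\int v_jK=0$ and $\int v_iv_jK=0$ for $i\neq j$, while $\int v_j^2K=\Lambda(\bu)$. Together with~\eqref{eq:trace}, this gives
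\begin{equation}\label{eq:reflection}
\int\ell(v)K(v)\,dv=0\andd\int Q(v,v)K(v)\,dv=\Lambda(\bu)\sum_{j=1}^mQ(e_j,e_j)=-\Lambda(\bu)(\delta\talpha)_z(\bu).
\end{equation}

Now insert~\eqref{eq:taylor} into~\eqref{eq:adjoint}, and use~\eqref{eq:moments} and~\eqref{eq:reflection}:
\begin{align*}
\frac{(k-1)!}{\epsilon^{k-1}}\kappa_\epsilon(\by)\,\hdelta q\alpha(\by)
&=-\frac{k(k+1)}\epsilon\,\Lk_\by\Big[\ell(v)+\frac\epsilon{k+1}Q(v,v)\Big]+O(\epsilon)\,\Lk_\by[1]\\
&=k\rho_0\,\Lambda(\bu)\,(\delta\talpha)_z(\bu)+O(\epsilon+\eta).
\end{align*}
The numbers $\kappa_\epsilon(\by)$ and $\theta(s(0,\bu))$ are both at least $c_\theta$, and by~\eqref{eq:distortion} they differ by $O(\epsilon^2)$. Dividing by $\sqrt{\kappa_\epsilon(\by)}$ completes the proof.
\end{proof}

\subsection{Summation over Simplices}

\begin{proof}[Proof of Theorem~\ref{thm:codiff}]
For $\talpha,\tbeta\in\cB^k_M$, consider the function
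\[
h_{\alpha,\beta}(\by)=k^2\rho_0^2\,\lambda(\bu)^2\,(\delta\talpha)_z(\bu)\,(\delta\tbeta)_z(\bu),\qquad\by\in D^{k-1}_\epsilon,
\]
which is $O(1)$. Apply Lemma~\ref{lem:flat} in degree $k-1$, with $j=0$ and $\Theta$ equal to one on its cube, and then Lemma~\ref{lem:iso}. This gives
\begin{align*}
\E\Av_{k-1}[h_{\alpha,\beta}]&=k^2\rho_0^{k+2}\int_M\int\lambda(\bu)^2(\delta\talpha)_z(\bu)(\delta\tbeta)_z(\bu)\,d\bu\,\dvol(z)+O(\epsilon^2)\\
&=\rho_0^{k+2}\sigma^\theta_{\delta,k}\langle\delta\talpha,\delta\tbeta\rangle_M+O(\epsilon^2).
\end{align*}
For $k=1$ there is no inner integral, and the formula is immediate.

Next, apply Lemma~\ref{lem:net} to the pullback forms of $\cB^k_M$. By~\eqref{eq:trace}, replacing $\alpha,\beta$ by $\alpha',\beta'$ changes $h_{\alpha,\beta}$ by $O(\epsilon)$. So Lemma~\ref{lem:lln} applies with $\gamma\ls\epsilon$ and $\log\cN\ls\epsilon^{-m}\log n$. With probability at least $1-p/2$, it gives $\Av_{k-1}[1]\ls1$ and, for all $\talpha,\tbeta\in\cB^k_M$,
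\[
\Av_{k-1}[h_{\alpha,\beta}]=\E\Av_{k-1}[h_{\alpha,\beta}]+O(\epsilon+\eta).
\]
Finally, on the event of Proposition~\ref{prop:pointwise}, multiply the estimates for $\alpha$ and $\beta$ and sum over $\by$. By~\eqref{eq:ip},
\[
\langle\hdelta q\alpha,\hdelta q\beta\rangle_{n,\epsilon}=\Av_{k-1}[h_{\alpha,\beta}]+O(\epsilon+\eta+\eta^2)\,\Av_{k-1}[1].
\]
The two events hold together with probability at least $1-p$, and the last three displays then give~\eqref{eq:thm_codiff}.
\end{proof}

\appendix
\section{Degree Zero Without a Bandwidth Condition}\label{app:zero}

In degree zero the pairing does not involve $\epsilon$. Proposition 4.2 of~\cite{LM} bounds the left side of~\eqref{eq:thm_ip} by $C\big(n^{-1/(m+2)}+\sqrt{\log(1/p)/n}\big)$, with probability at least $1-p$, for all $n\geq1$ and $p\in(0,1)$.

Our argument gives this too. For $k=0$, McDiarmid's inequality applies directly to $\Av_0[h]=n^{-1}\sum_ih(x_i)$. The event $\cE$ is therefore not needed, and Lemma~\ref{lem:lln} and Theorem~\ref{thm:ip} hold for all $n\geq1$, $p\in(0,1)$ and $\epsilon<\epsilon_1$. Take $\epsilon=\frac12\epsilon_1n^{-1/(2m+2)}$. Then $\epsilon^2\leq n^{-1/(m+2)}$, and the middle term of~\eqref{eq:thm_ip} is $O(n^{-1/(m+2)})$ by~\eqref{eq:exponent} with $k=0$.

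\end{document}
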